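# Exponentially long-lived period doubling of a Bose gas in a ring trap with periodically driven interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ bosons on a ring whose contact interaction is modulated near a parametric resonance. For weak mean-field coupling $\gamma$, we prove that heating is postponed to times $e^{c/|\gamma|}$, uniformly in $N$ and without a momentum cutoff. For small modulation depth $\alpha$ and $|\gamma|\ll\alpha^2$, we prove that the exact many-body dynamics nearly conserves the three-mode energy of the resonance for times $e^{c/\alpha}/|\gamma|$. Weak disorder pins the Faraday pattern, and the gas then stays condensed in a period-doubled orbital of fixed phase throughout this time. This holds at every resonant wave vector, for either sign of the interaction, for all $N\ge\alpha^{-4}$, and for the Gross-Pitaevskii equation.

---

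A condensate whose interaction is modulated at frequency $\omega$ can develop a standing density wave that oscillates at $\omega/2$. Such Faraday patterns have been predicted [1], observed [2], described by amplitude equations [1,3], and interpreted as space-time crystals [4]. Zhu, Yi, Guo and Zhou [5] showed that a ring trap singles out one pair of Bogoliubov modes. They reproduced the Gross-Pitaevskii (GP) dynamics with a three-mode model, and found numerically that the subharmonic response survives disorder. Their work leaves open how long the pattern lives and whether it survives beyond mean field. The drive can feed infinitely many other modes, secondary instabilities appear in simulations of long rings [6], and the standard mean-field error bounds are useful only for times of order $\ln N$ [7].

Existing stability results do not answer these questions. Long-lived period doubling of condensates has been seen in truncated-Wigner and two-mode calculations [8]. It has been established for a ring driven by a rigidly rotating potential, where the Hamiltonian is static in a moving frame [9], but that change of frame does not remove a modulated interaction. The rigorous theory of prethermalization [10–12] and of prethermal time crystals [13] assumes locally bounded perturbations, which excludes contact interactions.

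In this work, we prove exponentially long lifetimes for the full many-body model of Ref. [5] at weak coupling. To our knowledge, these are the first such bounds for a Faraday pattern. The iteration we use follows Refs. [10,12,14]. Combining a periodic generator with a convex energy is Lochak's idea [15], applied to the nonlinear Schrödinger equation by Bambusi [16]. Protecting a subharmonic response by a prethermal energy is the mechanism of Ref. [13]. The new ingredients are a norm, built on Bourgain's spaces [17], in which contact interactions can be averaged to all orders, and a second many-body averaging that is controlled only near the condensate.

***Model and rotating frame:—*** In the units of Ref. [5], the Hamiltonian is $H(t)=K+\gamma V(t)$, with $K=-\sum_j\partial_{\theta_j}^2$ and

$$V(t)=\sum_j v(\theta_j)+\frac{2\pi}{N}\sum_{i<j}\big[1+\alpha(1+w(\theta_i))\cos\omega t\big]\,\delta(\theta_i-\theta_j).\tag{1}$$

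Here $\gamma=U_0N/2\pi$ has either sign. The disorder potential $v$ is a real function or measure with $\int|v|\,d\theta/2\pi\le1$, so point impurities are allowed. Its Fourier coefficients are $v_p$. The real function $w$, with $\|w\|_\infty\le1$, describes an inhomogeneous modulation. Orbitals are normalized with respect to $d\theta/2\pi$. The plane wave $e_p=e^{ip\theta}$ has annihilation operator $a_p$ and occupation $n_p$.

We fix an integer $k\ge1$ and write

$$\omega=2k^2+2\gamma(1+\Delta),\qquad \mu=(1+\Delta)/k^2 .$$

To leading order in $\gamma$, the resonance region of Ref. [5] is $|\Delta|<\alpha/2$. Put $\tau=\omega t/2k^2$ and $\tilde\Psi=e^{iK\tau}\Psi$. Then

$$i\partial_\tau\tilde\Psi=g\,[\mu K-\tilde V(\tau)]\,\tilde\Psi,\qquad g=-\frac{\gamma}{1+\gamma\mu},\tag{2}$$

where $\tilde V=e^{iK\tau}Ve^{-iK\tau}$ is $2\pi$-periodic in $\tau$. We denote its mean by $\bar V$, and expectations in $\tilde\Psi$ by $\langle\cdot\rangle_t$. Constants $c,C>0$ may change from line to line. They never depend on $N,\gamma,\alpha,\Delta,v$ or $w$.

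***Floquet analysis and slow heating:—*** The averaged Hamiltonian is $D_0=\mu K-\bar V$. We show below that $\|\bar V\|\le CN$, so $D_0$ controls the kinetic energy.

**Theorem 1.** *Let $0\le\alpha\le1$ and $|\Delta|\le1/2$. There are $c,C$, depending only on $k$, such that for $0<|\gamma|\le c$, all $N\ge2$ and $0\le t\le e^{c/|\gamma|}$,*

$$\langle D_0\rangle_t\le\langle D_0\rangle_0+C|\gamma|\,(N+\langle K\rangle_0).$$

*In particular, $\langle K\rangle_t\le C(N+\langle K\rangle_0)$.*

The proof is in Secs. S1–S4 of the Supplemental Material. Both terms in Eq. (2) are unbounded, and each needs its own treatment. The contact interaction becomes bounded after smearing in time, because the pair energies at fixed total momentum are sparse. The detuning term $\mu K$ is controlled because a resonant process changes $K$ only by absorbing or emitting quanta of the drive.

***Three-mode energy and long-time dynamics:—*** Averaging keeps the static terms that conserve $K$ and the driven terms that change it by $\pm2k^2$. The static interaction contributes $(2N^2-N-\sum_pn_p^2)/2N$ to $\bar V$. With $N_x=N-n_0$ and $G=K-k^2N_x$, we obtain

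$$D_0=\text{const}+\mu G+W+W_1,\tag{3}$$

$$W=\Delta N_x+\frac{N_x^2+\sum_{p\ne0}n_p^2}{2N}-\frac{\alpha}{2N}\big(a_k^\dagger a_{-k}^\dagger a_0^2+\text{h.c.}\big)-\sum_{p\ne0}v_{2p}\,a_p^\dagger a_{-p}.\tag{4}$$

The remainder $W_1$ collects the other driven terms. Those from the uniform modulation have at least three legs with $p\neq0$. Those proportional to $w$ have at least two, because $p^2=2k^2$ has no integer solution.

On the modes $0,\pm k$ of a clean ring, $W$ is the rotating-wave energy of the three-mode model. It commutes with $G$, which has integer spectrum. For $k\ge2$, the modes $0<|p|<k$ contribute negatively to $G$, so the pattern is not a minimum of $D_0$. We therefore need $W$ to be conserved separately.

Write $v_{2k}=he^{-2ik\theta_0}$ with $h\ge0$, and define

$$\rho=\frac{\alpha-2\Delta+2h}{3},\qquad \varphi=\sqrt{1-\rho}+\sqrt{2\rho}\,\cos k(\theta-\theta_0).$$

For an orbital $u$, let $\Lambda_u$ count the atoms outside $u$, and let $E(u)=\langle u^{\otimes N},Wu^{\otimes N}\rangle$.

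**Theorem 2.** *There is $c=c(k)>0$ with the following property. For all $\varepsilon,h_0>0$ there is $\eta>0$ such that the conclusions below hold whenever*

$$0<\alpha\le\eta,\quad 0<|\gamma|\le\eta\alpha^2,\quad N\ge\alpha^{-4},\quad|\Delta|\le\frac\alpha2,\quad\|w\|_\infty\le\eta,\quad\sup_{p\ge1}|v_{2p}|\le\frac{\alpha}{12}.$$

*Let $u\in\mathrm{span}\{e_0,e_{\pm k}\}$ be normalized, with $1-|\langle e_0,u\rangle|^2\le\alpha$. Let the initial state satisfy*

$$\mathrm{Prob}(\Lambda_u>\eta\alpha N)\le\eta\alpha^2,\qquad\langle K\rangle_0\le N/\alpha .$$

*Then, for $0\le t\le t_*=e^{c/\alpha}/|\gamma|$:*

*(a) $|\langle W\rangle_t-E(u)|\le\varepsilon\alpha^2N$.*

*(b) If $u=\varphi$ and $h\ge h_0\alpha$, then $\langle\Lambda_\varphi\rangle_t\le\varepsilon\alpha N$.*

The pure condensate $u^{\otimes N}$ is an admissible initial state. The time $t_*$ is exponentially longer than the growth time $1/(\alpha|\gamma|)$ of the resonance. Both parts of the theorem follow from one dynamical statement, proved in Secs. S5 and S6.

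**Proposition.** *Put $\ell=\Lambda_u/\alpha N$. Suppose that for some fixed $c_0>0$ and $0<b\le56$,*

$$W-E(u)\ge c_0\alpha^2N(\ell-b/4)\quad\text{as a form on the subspace }\ell\le3b.\tag{5}$$

*Under the assumptions of Theorem 2, with $\eta$ small in terms of $k,b,c_0,\varepsilon$, we have $|\langle W\rangle_t-E(u)|\le\varepsilon\alpha^2N$ and $\langle\ell\rangle_t\le b+\varepsilon$ for $t\le t_*$.*

To verify Eq. (5), set $\theta_0=0$ and note that $0\le\rho\le13\alpha/18$. Let $a_{\cos},a_{\sin}$ annihilate the orbitals $\sqrt2\cos k\theta$ and $\sqrt2\sin k\theta$. Put $N'=N_x-n_{\cos}-n_{\sin}$, and $J_\sigma=a_\sigma^\dagger a_0-a_0^\dagger a_\sigma$ for $\sigma=\cos,\sin$. We use

$$\begin{aligned}
a_k^\dagger a_{-k}^\dagger&=\tfrac12(a_{\cos}^{\dagger2}+a_{\sin}^{\dagger2}),\\
-(a_\sigma^{\dagger2}a_0^2+\text{h.c.})&=J_\sigma^\dagger J_\sigma-2n_\sigma n_0-n_\sigma-n_0,\\
\textstyle\sum_{p\ne0}n_p^2&\ge\tfrac12(n_{\cos}+n_{\sin})^2\ge\rho N(n_{\cos}+n_{\sin})-\tfrac12\rho^2N^2,\\
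N_x^2&=(N_x-\rho N)^2+2\rho NN_x-\rho^2N^2 .
\end{aligned}$$

The disorder term in $W$ is at least $-h(n_{\cos}-n_{\sin})-\alpha N'/12$. We bound $n_0$ by $N$ and collect the linear terms. The coefficient of $n_{\cos}$ is $\Delta+3\rho/2-\alpha/2-h=0$. That of $n_{\sin}$ is $2h$, and that of $N'$ is $\Delta+\rho-\alpha/12\ge\alpha/12$. Hence

$$W+\tfrac34\rho^2N+\tfrac\alpha2\ \ge\ \frac{(N_x-\rho N)^2}{2N}+\frac{\alpha}{4N}\sum_\sigma J_\sigma^\dagger J_\sigma+2h\,n_{\sin}+\frac{\alpha}{12}N'.\tag{6}$$

Direct evaluation of Eq. (4) gives

$$E(e_0)=0,\qquad E(\varphi)=-\tfrac34\rho^2N+O(\alpha^3N),\qquad|E(u)|\le3\alpha^2N .$$

Equation (6) implies $W\ge\alpha N_x-3\alpha^2N$. The triangle inequality for one atom gives $\Lambda_u\le2N_x+2\alpha N$. Thus Eq. (5) holds with $c_0=1/2$ and $b=56$, which proves Theorem 2(a).

Part (a) includes the clean ring. Combined with Eq. (6), it has two consequences for $t\le t_*$:

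- If the gas starts uniform and $\varepsilon$ is small, the instability saturates: $\langle N_x\rangle_t\le2\alpha N$.
- If the gas starts in $\varphi$, then $\langle(N_x/N-\rho)^2\rangle_t\le C\varepsilon\alpha^2$ and $\langle N'\rangle_t\le C\varepsilon\alpha N$. The populations stay at the center of the self-trapping region, and the modes other than $0,\pm k$ hold a negligible share of the excitations.

***Robustness of the period doubling:—*** Now let $h\ge h_0\alpha$ and $\Lambda=\Lambda_\varphi$. Let $\varphi_\perp=-\sqrt\rho+\sqrt{2(1-\rho)}\cos k\theta$, with occupation $n_\perp$, so that $\Lambda=n_\perp+n_{\sin}+N'$. Put $T=a_{\varphi_\perp}^\dagger a_\varphi+\text{h.c.}$ Rotating the two modes gives $J_{\cos}=a_{\varphi_\perp}^\dagger a_\varphi-\text{h.c.}$ and

$$N_x-\rho N=\sqrt{\rho(1-\rho)}\;T+B,\qquad B=(1-\rho)\Lambda-\rho n_\perp,\qquad B^2\le\Lambda^2 .$$

The inequality $(X+B)^2\ge X^2/2-B^2$ holds for any Hermitian $X$ and $B$. We also have

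$$T^2+J_{\cos}^\dagger J_{\cos}\ge4n_\perp(N-\Lambda)\ge4Nn_\perp-4\Lambda^2 .$$

Since $\rho\le\alpha\le1/2$, the first two terms on the right of Eq. (6) are therefore at least $\rho n_\perp/2-\Lambda^2/N$. Using $\rho\ge2h/3$ and $h\le\alpha/12$, we find

$$W-E(\varphi)\ge\frac h3\Lambda-\frac{\Lambda^2}{N}-C\alpha^3N .$$

This gives Eq. (5) with $c_0=h_0/6$ for any fixed $b\le h_0/18$, once $\alpha$ is small. Taking $b\le\varepsilon/2$ and applying the Proposition with $\varepsilon/2$ proves Theorem 2(b).

In the laboratory frame, part (b) says that the gas remains condensed in

$$\varphi_t=\sqrt{1-\rho}+\sqrt{2\rho}\;e^{-i\omega t/2}\cos k(\theta-\theta_0).$$

The one-body density matrix is within $2\sqrt{\varepsilon\alpha}$ of $|\varphi_t\rangle\langle\varphi_t|$ in trace norm. Consequently,

$$\Big|\frac1N\Big\langle\sum_j\cos k(\theta_j-\theta_0)\Big\rangle_{\Psi(t)}-\sqrt{2\rho(1-\rho)}\,\cos\frac{\omega t}{2}\Big|\le2\sqrt{\varepsilon\alpha},\qquad t\le t_* .\tag{7}$$

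The signal dominates the error when $\varepsilon\ll h_0$. Replacing $\theta_0$ by $\theta_0+\pi/k$ gives a second, equally stable pattern, shifted by one driving period. Equation (7) holds for every admissible disorder realization and throughout the resonance region, with no tuning of $\omega$. This is the rigid subharmonic response of a prethermal discrete time crystal.

Uniformity in $N$ also yields a mean-field statement, proved in Sec. S1.

**Corollary.** *Let the parameters be as in Theorem 2(b). Let $\psi$ be the normalized $H^1$ solution of*

$$i\partial_t\psi=\big\{-\partial_\theta^2+\gamma v+\gamma[1+\alpha(1+w)\cos\omega t]\,|\psi|^2\big\}\psi .$$

*If $1-|\langle\varphi,\psi(0)\rangle|^2\le\eta\alpha/4$ and $\|\partial_\theta\psi(0)\|^2\le1/(2\alpha)$, then $1-|\langle\varphi_t,\psi(t)\rangle|^2\le\varepsilon\alpha$ for $t\le t_*$.*

***Conclusions:—*** At weak coupling, the mode locking observed in Ref. [5] is a property of the exact many-body dynamics. It lasts exponentially long, and weak disorder locks the phase of the subharmonic response. Our constants are not optimized, so we make no claim about the particular value $\gamma=-1/4$ used there. We prove lower bounds on lifetimes, and we do not claim that a uniform condensate relaxes to the locked pattern. The regime $|\gamma|\gtrsim\alpha^2$ of Theorem 2 remains open.

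---

## Supplemental Material

### S1. Momentum cutoff and mean-field limit

In Secs. S2–S6 we restrict each atom to $|p|\le L$, with $L\ge k$. All operators are then matrices, and no constant depends on $L$.

To remove the cutoff, project and normalize the initial state. For large $L$, this changes the hypotheses by at most a factor of 2, which the proofs allow. By the cutoff version of Theorem 1, the solutions are bounded in $H^1$ on the time interval considered. Their time derivatives are bounded in $H^{-1}$. By compactness, a subsequence converges in $C_tL^2$ to a weak solution. This solution is unique, because the difference of two $H^1$ solutions has constant $L^2$ norm. Bounds on bounded observables pass to the limit, and the bound on $D_0$ passes by lower semicontinuity.

For the Corollary, fix $L$ and start from $\psi_L(0)^{\otimes N}$, where $\psi_L$ solves the cutoff GP equation. This state satisfies the hypotheses for large $N$, by the law of large numbers. The pair interaction is now bounded, so Pickl's estimate [7] applies:

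$$\frac{d}{dt}\langle\Lambda_{\psi_L(t)}\rangle\le C_L\big(\langle\Lambda_{\psi_L(t)}\rangle+1\big).$$

It holds pointwise in time, so the modulation does not affect it. The one-body density matrix therefore converges to $|\psi_L\rangle\langle\psi_L|$ as $N\to\infty$, and $\psi_L$ inherits the bounds of both theorems. The limit $L\to\infty$ follows by the same compactness argument. Uniqueness for the GP equation follows from Gronwall's inequality and $H^1\subset L^\infty$.

### S2. A norm for contact interactions

A *kernel of degree $d$* is an operator function

$$x(\tau)=e^{imk^2\tau}e^{iK\tau}x(0)e^{-iK\tau}$$

on $j\le\min(d,N)$ atoms, with integer $|m|\le d$. It satisfies

$$x^\circ:=\partial_\tau x-i[K,x]=imk^2x .$$

It defines an $N$-body operator $[\![x]\!]=N\,\mathbb E\,x_S$, where $\mathbb E$ averages over ordered $j$-tuples $S$ of distinct atoms. The operator $\tilde V$ is a sum of such terms of degree 2.

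For vector-valued functions $f(\tau)=\sum_lf_le^{il\tau}$, define

$$\|f\|_{\mathsf X}^2=\sum_l(1+|l|)^{3/5}\|f_l\|^2 .$$

Let $|x|_*$ be the norm of the form $\int\langle f,xf'\rangle\,d\tau/2\pi$ on $\mathsf X\times\mathsf X$. Let $|x|_\dagger$ be the largest of $\|x\|$ and the norms of multiplication by $x$ and by $x^\dagger$ on $\mathsf X$. Neither norm changes when $x$ is tensored with an identity. By definition, $|x|_*\le|x|_\dagger$, and both $|xy|_*$ and $|yx|_*$ are at most $|x|_\dagger|y|_*$.

**Lemma 1.**

*(i) The kernels of $\tilde V$ have $|x|_*\le C$.*

*(ii) The mean $\bar x$ and the zero-mean primitive $a$ of $x-\bar x$ are kernels of the same degree as $x$. They satisfy $|\bar x|_\dagger=\|\bar x\|\le|x|_*$ and $|a|_\dagger\le C|x|_*$.*

*(iii) With $\mathcal K=1+K/N$, we have $\|\mathcal K^{-1/2}[\![x]\!]\mathcal K^{-1/2}\|\le Cd^2N|x|_*$.*

*Proof.* (i) At total momentum $P$, the contact form is $|\sum_p\psi(p,P-p)|^2$ and the energy is $K=p^2+(P-p)^2$. For $\psi=e^{-iK\tau}f(\tau)$, the $n$th Fourier coefficient of the sum is $\sum_pf_{n+K}(p,P-p)$. For $s\ge1$, at most $C\sqrt s$ values of $p$ satisfy $|n+K|\le s$, uniformly in $n$ and $P$. Hence

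$$\sum_p(1+|n+K|)^{-3/5}\le C .$$

The Cauchy-Schwarz inequality and Parseval's identity now bound the time average of the form by $C\|f\|_{\mathsf X}^2$. The same argument with $K=p^2$ bounds the form $|\psi(\theta)|^2$, which we integrate against $|v|$. The factor $w$ costs at most $\|w\|_\infty$, and $e^{\pm2ik^2\tau}$ is a bounded multiplier on $\mathsf X$.

(ii) Both operations act on each Fourier component separately, so they preserve $j$ and $m$. Constant test functions give $\|\bar x\|\le|x|_*$. The indicator of an interval $I$ has $\|1_I\|_{\mathsf X}^2\le C|I|^{2/5}$. Testing with it gives

$$\|a(\tau)-a(\tau')\|\le C|x|_*|\tau-\tau'|^{2/5}.$$

Since $a$ has zero mean, it is also bounded by $C|x|_*$. By Parseval's identity, $\|f\|_{\mathsf X}^2$ is equivalent to

$$\int\|f\|^2d\tau+\iint\frac{\|f(\tau)-f(\tau')\|^2}{|\tau-\tau'|^{8/5}}\,d\tau\,d\tau',$$

with distances measured on the circle. Since $4/5-8/5>-1$, multiplication by $a$ or $a^\dagger$ is bounded as claimed.

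(iii) Testing with $f=e^{iK\tau}\psi$ and $f'=e^{-imk^2\tau}e^{iK\tau}\psi'$ gives

$$|\langle\psi,x(0)\psi'\rangle|\le(1+k^2d)\,|x|_*\,\|(1+K)^{1/2}\psi\|\,\|(1+K)^{1/2}\psi'\| .$$

The same bound holds for $x(\tau)$. Average over $S$ and use $\mathbb E(1+K_S)\le d\,\mathcal K$. ∎

We work with graded series $X=\sum_{d\ge1}X_d$, where $X_d$ is a finite sum of terms $[\![x]\!]$ of degree $d$. Formally, $X_d$ is the coefficient of the $d$th power of a bookkeeping variable, which is set to 1 at the end. For any kernel norm, let $|X_d|$ be the infimum of $\sum|x|$ over such representations. Set

$$\|X\|_\kappa=\sum_d d\,e^{\kappa d}|X_d| .$$

In $[[\![x]\!],[\![y]\!]]=N^2\,\mathbb E[x_S,y_{S'}]$, only overlapping tuples contribute. Conditioning on the pattern of coincidences gives

$$[[\![x]\!],[\![y]\!]]=\sum_{\rm patterns}N\,\mathrm{Prob}(\text{pattern})\,[\![\,[x,y]_{\rm pattern}]\!],\qquad \mathrm{Prob}(|S\cap S'|\ge l)\le\frac{(jj'/N)^l}{l!}.\tag{S1}$$

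Degrees add under commutation. The case $l=1$ gives, with $|\cdot|=|\cdot|_*$,

$$|[A_d,X_{d'}]|\le4dd'\,|A_d|_\dagger\,|X_{d'}| .\tag{S2}$$

Hence $\|[A,X]\|_{\kappa-\sigma}\le2\sigma^{-1}\|A\|_{\kappa,\dagger}\|X\|_\kappa$. Splitting $\sigma$ equally among the commutators in each term of the exponential series, we obtain

$$\|e^{i\,\mathrm{ad}A}X-X\|_{\kappa-\sigma}\le\frac C\sigma\|A\|_{\kappa,\dagger}\|X\|_\kappa\qquad\text{if }\|A\|_{\kappa,\dagger}\le\sigma/C.\tag{S3}$$

### S3. Averaging to exponential accuracy

**Lemma 2.** *Consider norms $|\cdot|\le|\cdot|_\dagger$ that obey Eq. (S2), and an operator $H_0$ of degree zero. Suppose there are a projection $X\mapsto\bar X$ of norm at most one and a linear map $\mathcal A$, both preserving degree and Hermiticity, such that*

$$|\mathcal AX_d|_\dagger\le C|X_d|,\qquad i[\mathcal AX,H_0]=\bar X-X+\mathcal EX,\qquad|\mathcal EX_d|\le C\nu d\,|X_d| .$$

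*Let $Z_0=\bar Z_0$ and $R_0$ be Hermitian. Put $r_0=\|R_0\|_{\kappa+3}$, and assume $\|Z_0\|_{\kappa+3}+r_0\le\nu$ with $\nu$ small.*

*Then there are finitely many $A_j=\mathcal AR_j$, with $\|R_j\|_{\kappa+1}\le e^{-j}r_0$, such that $\mathcal T=\cdots e^{i\,\mathrm{ad}A_1}e^{i\,\mathrm{ad}A_0}$ satisfies*

$$\mathcal T(H_0+Z_0+R_0)=H_0+Z+R,\qquad Z=\bar Z,$$

$$\|Z-Z_0-\bar R_0\|_{\kappa+1}\le C\nu r_0,\qquad\|R\|_{\kappa+1}\le\nu e^{-c/\nu},\qquad\|\mathcal T^{-1}X-X\|_\kappa\le Cr_0\|X\|_{\kappa+1}.$$

*Proof.* Conjugating $H_0+Z_j+R_j$ with $A_j=\mathcal AR_j$ gives $Z_{j+1}=Z_j+\bar R_j$ and

$$R_{j+1}=\mathcal ER_j+\int_0^1(e^{is\,\mathrm{ad}A_j}-1)(\bar R_j-R_j+\mathcal ER_j)\,ds+(e^{i\,\mathrm{ad}A_j}-1)(Z_j+R_j).$$

Suppose that $\|Z_j\|_{\kappa'}+\|R_j\|_{\kappa'}\le3\nu$ and that $\nu/\sigma$ is small. Then Eq. (S3) gives

$$\|R_{j+1}\|_{\kappa'-2\sigma}\le C(\nu/\sigma)\|R_j\|_{\kappa'} .$$

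Take $\sigma=1/2$ in the first step, so that $\|R_1\|_{\kappa+2}\le C\nu r_0$. Then take $\sigma=C_1\nu$, with $C_1$ so large that each step gains a factor $e^{-1}$. We can make $\lfloor1/(2C_1\nu)\rfloor$ such steps before the index reaches $\kappa+1$. The geometric decay preserves the bound $3\nu$ and gives the estimates on $Z$ and $R$. For the last estimate, apply Eq. (S3) to the $j$th factor with $\sigma_j=1/[2(j+1)^2]$, and note that $\sum_j\sigma_j<1$. ∎

The index $\kappa$ can be any fixed number. From now on we take it large enough to absorb the finitely many losses below, and omit it.

### S4. Proof of Theorem 1

Apply Lemma 2 with $H_0=-i\partial_\tau+g\mu K$, $Z_0=0$, $R_0=-g\tilde V$ and $\nu=C|\gamma|$. The projection is the time average, and $\mathcal AX$ is the zero-mean primitive of $X-\bar X$. Then

$$\mathcal EX=-g\mu\,[X-\bar X-(\mathcal AX)^\circ],$$

so the hypotheses follow from Lemma 1. With $U(\tau)=\cdots e^{iA_1}e^{iA_0}$, the state $\Phi=U\tilde\Psi$ obeys

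$$i\partial_\tau\Phi=g(D+R)\Phi,\qquad D=\mu K+Z,\qquad\|Z+\bar V\|_\dagger\le C|\gamma|,\qquad\|R\|_*\le e^{-c/|\gamma|}.\tag{S4}$$

Here we have factored out $g$. The operator $Z$ is independent of $\tau$, and its $\dagger$-norm is controlled by Lemma 1(ii).

The change of frame is small. Equation (S1) gives $\|[A_j,O]\|\le C|\gamma|e^{-j}N$ for $O=\bar V$, $W$ or $\Lambda_u$, in operator norm. Therefore

$$\|U^\dagger OU-O\|\le C|\gamma|N.\tag{S5}$$

Also, $i[K,A_j]=R_j-\bar R_j-A_j^\circ$ has $*$-norm at most $C|\gamma|e^{-j}$. By Lemma 1(iii) and Gronwall's inequality along each flow $e^{isA_j}$, the unitary $U$ changes $\langle\mathcal K\rangle$ by a factor $1+O(\gamma)$.

The commutator $i[K,R]=\partial_\tau R-R^\circ$ contains a derivative that we do not control. We cancel it by adding $\zeta R$ to $D$, with $\zeta=g\mu/(1+g\mu)$:

$$\frac{d}{d\tau}\langle D+\zeta R\rangle_\Phi=g(\zeta-1)\big\langle i[Z,R]-\mu R^\circ\big\rangle_\Phi .$$

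By Eq. (S2) and Lemma 1(iii), the right side is bounded by $C|\gamma|e^{-c/|\gamma|}N\langle\mathcal K\rangle_\Phi$. Moreover, $D+\zeta R+CN\ge cN\mathcal K$.

Gronwall's inequality now gives, for $t\le e^{c/(2|\gamma|)}$, that $\langle\mathcal K\rangle_\Phi\le C\langle\mathcal K\rangle_0$ and that $\langle D+\zeta R\rangle_\Phi$ changes by at most $C|\gamma|N\langle\mathcal K\rangle_0$. This quantity differs from $\langle D_0\rangle_t$ by an error of the same size. ∎

### S5. Second averaging near the condensate

We now assume the hypotheses of Theorem 2. Put

$$d_1=\lfloor\alpha^{-1}\rfloor,\qquad d_2=\lfloor\alpha^{-2}\rfloor,\qquad\vartheta=\sqrt\alpha+|\gamma|/\alpha^2+\|w\|_\infty .$$

Move the part of $Z$ of degree above $d_2$ into the remainder. Then $D+R=D'+R'$, where $D'=\mu K+Z_{\le d_2}$ and $\|R'\|_*\le e^{-c/\alpha^2}$.

Let $q_u=1-|u\rangle\langle u|$ and $\Gamma=|e_0\rangle\langle e_0|+\sqrt\alpha\,q_{e_0}$. For $\tau$-independent kernels, define

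$$|x|_\Gamma=\alpha^{-1}\|\Gamma^{\otimes j}x\,\Gamma^{\otimes j}\| .$$

Each leg outside the uniform mode thus carries a factor $\sqrt\alpha$. We need three properties of this norm.

*Commutators.* An overlap of $l$ atoms inserts $\Gamma^{-2}$ exactly $l$ times. Hence $|[x,y]_{\rm pattern}|_\Gamma\le2\alpha^{1-l}|x|_\Gamma|y|_\Gamma$. Summing over $l$ in Eq. (S1) gives the factor $2\alpha N(e^{jj'/\alpha N}-1)$. So Eq. (S2) holds, with all norms equal to $|\cdot|_\Gamma$, whenever $dd'\le\alpha N$. This includes $d\le d_1$ and $d'\le d_2$, because $N\ge\alpha^{-4}$.

*Operator bounds.* From $q_{e_0}\le2q_u+2\alpha$ we get $\Gamma^{-2}\le3(1+q_u/\alpha)$. The probability that $l$ random atoms all lie outside $u$ is at most $(\Lambda_u/N)^l$. Hence $\mathbb E\,\Gamma_S^{-2}\le3^j(1+\ell)^j$. Let $\Pi_s$ project onto $\ell\le s$. The Cauchy-Schwarz inequality gives

$$\|\Pi_{3b}X\Pi_{3b}\|\le\alpha N\|X\|_\Gamma ,\tag{S6}$$

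since $b\le56$ and $\kappa$ is large.

*Energy near $u$.* Equation (4) gives $\|W\|_\Gamma\le C\alpha$. For a kernel $x$ of $W$, let $P_u=|u\rangle\langle u|^{\otimes j}$ and $x'=x-\langle u^{\otimes j},xu^{\otimes j}\rangle$. Then $|x'|_\Gamma\le C|x|_\Gamma$, and

$$x'=(1-P_u)x'+P_ux'(1-P_u).$$

For a normalized state with $\ell\le s\le1$, the preceding computation gives $\mathbb E\|\Gamma_S^{-1}(1-P_u)\Psi\|^2\le Cs$ and $\mathbb E\|\Gamma_S^{-1}P_u\Psi\|^2\le C$. Therefore

$$\|\Pi_s(W-E(u))\Pi_s\|\le C\sqrt s\,\alpha^2N.\tag{S7}$$

**Lemma 3.** *There is a Hermitian, $\tau$-independent series $Y$ of degree at most $d_1$ such that*

$$\|Y-W\|_\Gamma\le C\vartheta\alpha,\qquad\|[D',Y]\|_\Gamma\le e^{-c/\alpha}.$$

*Proof.* By Eqs. (3) and (S4), $D'=\text{const}+\mu G+W+W'$. Counting legs in $W_1$ and using $|x|_\Gamma\le\|x\|/\alpha$ for the rest gives

$$\|W'\|_\Gamma\le C(\alpha^{3/2}+\alpha\|w\|_\infty+|\gamma|/\alpha)=C\vartheta\alpha .$$

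Work modulo degrees above $d_1$. Apply Lemma 2 with $H_0=\mu G$, $Z_0=W$, $R_0=W'$, $\nu=C\alpha$, and

$$\bar X=\int_0^{2\pi}\frac{ds}{2\pi}\,e^{iGs}Xe^{-iGs},\qquad\mathcal AX=\frac1\mu\int_0^{2\pi}\frac{ds}{2\pi}\,(s-\pi)\,e^{iGs}Xe^{-iGs}.$$

The one-body operator $G$ has integer spectrum and commutes with $K$ and $\Gamma$. The hypotheses therefore hold with $\mathcal E=0$.

Call the outputs $Z^\sharp$ and $R^\sharp$, and set $Y=\mathcal T^{-1}Z^\sharp$. The first estimate follows from Lemma 2. Since $[G,Z^\sharp]=0$, the part of $[D',Y]$ of degree at most $d_1$ equals $\mathcal T^{-1}[R^\sharp,Z^\sharp]$, which is exponentially small. The higher-degree part comes from $[W+W',Y]$. This commutator is bounded by Eq. (S2), so lowering $\kappa$ by one bounds that part by $Ce^{-d_1}$. ∎

### S6. Proof of the Proposition

We first choose $\lambda>0$ small in terms of $b,c_0,\varepsilon$, with $2\lambda\le c_0b/8$. We then choose $r>0$ small in terms of these, and finally $\eta$.

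Let $f$ and $\chi$ be smooth and compactly supported, with values in $[0,1]$. We take $f=1$ on $[0,2b]$ and $f=0$ on $[3b,\infty)$. We take $\chi=1$ on $[-\lambda,\lambda]$, with support in $[-2\lambda,2\lambda]$. With $F=f(\ell)$, define

$$y=\frac{F\,(Y-E(u))\,F}{\alpha^2N}+c_0(1-F^2)\,\ell,\qquad\Theta=\chi(y).$$

Let $Q$ project onto $|y|\le2\lambda$. We will show that $\langle\Theta\rangle_\Phi$ starts near 1 and stays there.

*Step 1: low energy implies low depletion.* Equations (5) and (S6) and Lemma 3 give $y\ge c_0(\ell-3b/8)$.

The first term of $y$ has norm at most $C$ and changes $\Lambda_u$ by at most $d_1$. The second commutes with $\Lambda_u$. Bernstein's inequality for trigonometric polynomials gives $\|(\mathrm{ad}\Lambda_u)^ny\|\le Cd_1^n$ for $n\ge1$. Following the exponential-weight method used for Bose gases in Ref. [18], put $y_\beta=e^{\beta c_0\ell}ye^{-\beta c_0\ell}$. Then $\|y_\beta-y\|\le c_0b/8$ for $0\le\beta\le c_1\alpha^2N$, where $c_1>0$ depends on $k,b,c_0$.

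The vector $\psi_\beta=e^{\beta c_0\ell}e^{-\beta y}\psi$ satisfies $\partial_\beta\psi_\beta=(c_0\ell-y_\beta)\psi_\beta$. Hence $\|e^{\beta c_0\ell}e^{-\beta y}\|\le e^{\beta c_0b/2}$. Since $\|e^{\beta y}Q\|\le e^{\beta c_0b/8}$, taking $\beta=c_1\alpha^2N$ gives

$$\|(1-\Pi_b)Q\|\le e^{-c_2\alpha^2N},\qquad c_2=3c_0bc_1/8.\tag{S8}$$

*Step 2: the remainder $R'$.* Let $M=\alpha^{-d_1}$, so that $\ln M\ll\alpha^{-2}$. Define

$$\|O\|_K=\|O\|+\|[K,O]\|/N,\qquad\mathsf d(O)=\|\mathcal K^{-1/2}[R',O]\,\mathcal K^{-1/2}\| .$$

The norm $\|\cdot\|_K$ is submultiplicative. Since $\|\mathcal KO\mathcal K^{-1}\|\le\|O\|_K$, interpolation gives $\|\mathcal K^{\pm1/2}O\,\mathcal K^{\mp1/2}\|\le\|O\|_K$. Hence

$$\mathsf d(OO')\le\mathsf d(O)\|O'\|_K+\|O\|_K\,\mathsf d(O').$$

For Hermitian $O$, Duhamel's formula gives

$$\|e^{isO}\|_K\le1+|s|\|O\|_K,\qquad\mathsf d(e^{isO})\le|s|\,(1+|s|\|O\|_K)^2\,\mathsf d(O).$$

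It follows that bounds of the form

$$\|O\|_K\le M^C,\qquad\mathsf d(O)\le M^C\|R'\|_*\tag{S9}$$

are inherited by sums and products. By Fourier transformation, they are also inherited by fixed $C_c^\infty$ functions of Hermitian operators.

These bounds hold for $\ell$, because $q_u$ is a sum of three constant kernels with $m=0,\pm1$. They hold for $Y/\alpha^2N$, because its kernels obey $\|x\|\le M|x|_\Gamma$ and $[K,x]=-mk^2x$. In both cases, the bound on $\mathsf d$ follows from Eq. (S2) and Lemma 1(iii). Thus Eq. (S9) holds for $y$ and $\Theta$.

*Step 3: conservation of $\Theta$.* Since $\Theta=Q\Theta Q$, we have $\|[D',\Theta]\|\le2\|[D',\Theta]Q\|$. The projector $Q$ commutes with $e^{isy}$, so Duhamel's formula gives

$$\|[D',\Theta]\|\le C_\chi\|[D',y]Q\| .$$

The operators $D'$ and $y$ change $\Lambda_u$ by at most $d_2$ and $d_1$, respectively, and $d_1+d_2\le b\alpha N$. The cutoff $F$ therefore drops out of the commutator on the range of $\Pi_b$:

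$$[D',y]\,\Pi_b=\frac{\Pi_{2b}[D',Y]\,\Pi_b}{\alpha^2N}.$$

By Eq. (S6) and Lemma 3, this has norm at most $\alpha^{-1}e^{-c/\alpha}$. On the complement of $\Pi_b$, we use Eq. (S8) and the crude bound $\|[D',y]\|\le NM^C$ from Step 2.

The time $t_*$ lies within the range of Sec. S4, so $\langle\mathcal K\rangle_\Phi\le C/\alpha$. Altogether,

$$\Big|\frac{d}{d\tau}\langle\Theta\rangle_\Phi\Big|\le C_\chi|\gamma|\Big(\frac{e^{-c/\alpha}}{\alpha}+NM^Ce^{-c_2\alpha^2N}+M^Ce^{-c/\alpha^2}\Big)\le|\gamma|\,e^{-c_3/\alpha}.$$

The last inequality holds uniformly in $N\ge\alpha^{-4}$ once $\alpha$ is small, with $c_3$ depending only on $k$. We take $t_*=e^{c_3/2\alpha}/|\gamma|$. Then $\langle\Theta\rangle_\Phi$ changes by at most $2e^{-c_3/2\alpha}$.

*Step 4: the initial state.* We use the Davis-Kahan inequality [19] in the following form. For Hermitian $\Lambda,\Lambda'$ and $a>0$,

$$\|1_{\{\Lambda'>2a\}}1_{\{\Lambda\le a\}}\|\le\|\Lambda'-\Lambda\|/a .$$

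Take $\Lambda=\Lambda_u$, $\Lambda'=U^\dagger\Lambda_uU$ and $a=r\alpha N$. Equation (S5) and the hypothesis on the initial state give

$$\|(1-\Pi_{2r})\Phi(0)\|\le\sqrt{2\eta}\,\alpha+C\eta\alpha/r\le r\alpha .$$

Equations (S6) and (S7) and Lemma 3 give $\|\Pi_{3r}\,y\,\Pi_{3r}\|\le C(\sqrt r+\vartheta)\le\lambda/2$. With $n=\lfloor r\alpha N/d_1\rfloor$, applying $y$ up to $n$ times to the range of $\Pi_{2r}$ never leaves $\ell\le3r$. Hence $\|y^n\Pi_{2r}\|\le(\lambda/2)^n$, and

$$\|1_{\{|y|>\lambda\}}\Pi_{2r}\|\le2^{-n}.$$

Thus $\langle1-\Theta\rangle_{\Phi(0)}\le(r\alpha+2^{-n})^2$. Since $\Theta\le Q$, Step 3 gives

$$\|(1-Q)\Phi\|\le2r\alpha\qquad\text{for }t\le t_* .$$

*Step 5: conclusion.* By Eq. (S8), $\|(1-\Pi_b)\Phi\|\le3r\alpha$. Since $\ell\le1/\alpha$, we get $\langle\ell\rangle_\Phi\le b+9r^2\alpha$.

Next, Eq. (S6) and Lemma 3 give $\|(W-E(u)-\alpha^2Ny)\Pi_b\|\le C\vartheta\alpha^2N$. Together with Eq. (S8), this gives $\|(W-E(u))Q\|\le C(\lambda+\vartheta)\alpha^2N$. Since $\|W\|\le CN$,

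$$|\langle W\rangle_\Phi-E(u)|\le2\|(W-E(u))Q\|+CN\|(1-Q)\Phi\|^2\le C(\lambda+\vartheta+r^2)\,\alpha^2N .$$

By Eq. (S5), returning from $\Phi$ to $\tilde\Psi$ changes $\langle W\rangle$ and $\langle\Lambda_u\rangle$ by at most $C\eta\alpha^2N$. Both claims of the Proposition follow. ∎

---

## References

[1] K. Staliunas, S. Longhi and G. J. de Valcárcel, Phys. Rev. Lett. **89**, 210406 (2002).

[2] P. Engels, C. Atherton and M. A. Hoefer, Phys. Rev. Lett. **98**, 095301 (2007).

[3] K. Fujii *et al.*, arXiv:2309.03829.

[4] J. Smits, L. Liao, H. T. C. Stoof and P. van der Straten, Phys. Rev. Lett. **121**, 185301 (2018).

[5] C.-X. Zhu, W. Yi, G.-C. Guo and Z.-W. Zhou, arXiv:1804.10755.

[6] P. Manna, S. I. Mistakidis, P. G. Kevrekidis, K. Staliunas and P. K. Mishra, arXiv:2612.34926.

[7] P. Pickl, Lett. Math. Phys. **97**, 151 (2011); A. Knowles and P. Pickl, Commun. Math. Phys. **298**, 101 (2010).

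[8] J. Wang, P. Hannaford and B. J. Dalton, arXiv:2011.14783; J. Wang, K. Sacha, P. Hannaford and B. J. Dalton, arXiv:2106.02219.

[9] K. Giergiel, J. Wang, B. J. Dalton, P. Hannaford and K. Sacha, arXiv:2305.08925.

[10] D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).

[11] T. Kuwahara, T. Mori and K. Saito, Ann. Phys. **367**, 96 (2016).

[12] M. Gallone, arXiv:2604.13781.

[13] D. V. Else, B. Bauer and C. Nayak, Phys. Rev. X **7**, 011026 (2017).

[14] A. I. Neishtadt, J. Appl. Math. Mech. **48**, 133 (1984).

[15] P. Lochak, Russ. Math. Surv. **47**(6), 57 (1992).

[16] D. Bambusi, Math. Z. **230**, 345 (1999).

[17] J. Bourgain, Geom. Funct. Anal. **3**, 107 (1993).

[18] P. T. Nam and S. Rademacher, arXiv:2307.10622; see also D. Mitrouskas and P. Pickl, arXiv:2307.11062.

[19] C. Davis and W. M. Kahan, SIAM J. Numer. Anal. **7**, 1 (1970).
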